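\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\title[A short proof of the Kawamata--Miyaoka type inequality]
{A short proof of the Kawamata--Miyaoka type inequality for nef anticanonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of H.~Liu's inequality
\[
 c_1(X)^2\cdot D_1\cdots D_{n-2}\leq \frac{2(1+\epsilon)}{\epsilon}\,\hat c_2(X)\cdot D_1\cdots D_{n-2},
\]
where $X$ is an $\epsilon$-lc projective variety of dimension $n$ and $-K_X,D_1,\dots,D_{n-2}$ are nef. The crucial bound for rank one subsheaves is obtained by differentiating sections and computing a single discrepancy. The constant can be lowered to $(1+\epsilon)^2/\epsilon$.
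\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Kawamata--Miyaoka type inequality} bounds $c_1^2$ by a multiple of the orbifold second Chern class $\hat c_2$ on a variety whose anticanonical divisor is nef. Such inequalities grew out of Miyaoka's work \cite{Miy87} and were developed in \cite{IJL,LL,JLL,Liu25}, where effective constants required a hypothesis on the Picard number or on the Fano index. H.~Liu recently removed these hypotheses.

\begin{thm}[{\cite[Theorem 1.2]{Liu26}}]\label{thm.main}
Fix a real number $0<\epsilon\leq 1$. If $X$ is an $\epsilon$-lc projective variety of dimension $n\geq 2$, and $-K_X,D_1,\dots,D_{n-2}$ are nef divisors on $X$, then
\[
 c_1(X)^2\cdot D_1\cdots D_{n-2}\leq \frac{2(1+\epsilon)}{\epsilon}\,\hat c_2(X)\cdot D_1\cdots D_{n-2}.
\]
\end{thm}

The purpose of this paper is to give a simpler proof. We keep the framework of the papers above, in which the Bogomolov--Gieseker inequality and Ou's generic nefness theorem \cite{Ou23} reduce the problem to a slope bound for rank one subsheaves. We also keep the idea of \cite{Liu26} of replacing the tangent sheaf $\mathcal T_X$ by an extension with the same Chern classes. Our contribution is an elementary proof of the rank one bound, for a slightly larger extension.

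\begin{thm}[Theorem \ref{thm.rankone}]\label{thm.intro}
Let $X$ be as in Theorem \ref{thm.main}, and let $\mathcal E$ be the Atiyah extension of $\mathcal T_X$ by $\mathcal O_X^{\oplus 2}$ attached to $K_X$ and a very ample divisor $H$. Then
\[
 (1+\epsilon)\,c_1(\mathcal F)\cdot\alpha\leq c_1(X)\cdot\alpha
\]
for every rank one subsheaf $\mathcal F\subset\mathcal E$ and every product $\alpha$ of $n-1$ ample classes.
\end{thm}

\subsection{Basic idea}

In \cite{Liu26}, a destabilizing rank one subsheaf of the canonical extension is mapped to $\mathcal T_X$ and saturated. The theorem of Campana and P\u aun \cite{CP19} shows that the resulting foliation has rational curves as leaves, and the proof then divides according to whether the family of leaves has a horizontal exceptional divisor. If it does, one invokes the estimate of \cite[Proposition 3.1]{Liu25}, extended from weak Fano varieties to nef $-K_X$. If it does not, one produces another horizontal divisor and builds an auxiliary log canonical pair. Both cases rest on a pseudoeffectivity theorem for relative canonical divisors \cite[Proposition 4.1]{Dru17}.

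We regard an inclusion $\mathcal O_X(F)\subset\mathcal E$ as a differential operator $\nabla$ which sends sections of a divisor $M$ to sections of $M-F$. If $F\cdot\alpha>0$, then a power of $\nabla$ kills each global section of $M$. By Taylor's formula, such a section is a polynomial in one variable $t$, of degree at most $(M\cdot\alpha)/(F\cdot\alpha)$. The place $t=\infty$ is a prime divisor $E$ over $X$, and Theorem \ref{thm.intro} follows by comparing this degree bound with the inequality $1+a(E,X)\geq\epsilon$. It is irrelevant whether $E$ is exceptional, so there is only one case.

Thus the rank one bound needs no algebraicity criterion, no family of leaves and no positivity theorem. Results of that kind enter Theorem \ref{thm.main} only through Ou's theorem, which \cite{Liu26} uses as well. Since we work with ample polarizations, we also need no separate argument when $c_1(X)^2\cdot D_1\cdots D_{n-2}=0$.

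The tools have well known sources. Turning a twisted vector field into a derivation of negative degree of a section ring is the method of Wahl \cite{Wah83}. The variable $t$ is the usual slice of a locally nilpotent derivation \cite[Chapter 1]{Fre17}. The passage from a connection on $K_X$ to one on $F$, by way of Bott's connection, appears in the work of Deroin and Guillot on foliated affine structures \cite[\S\,2.1]{DG}. The factor $1+\epsilon$ was first derived from a discrepancy, for Picard number one, in \cite[\S\,3.3]{JLL}.

\subsection{An application}

A more careful use of the slope bound improves the constant whenever $\epsilon<1$.

\begin{cor}[Corollary \ref{cor.sharp}]
In Theorem \ref{thm.main}, the constant $2(1+\epsilon)/\epsilon$ may be replaced by $(1+\epsilon)^2/\epsilon$.
\end{cor}

Example \ref{ex.wps} shows that the leading term $1/\epsilon$ of this constant is optimal in every dimension.

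\section{Preliminaries}

All varieties are complex, and our terminology is that of \cite{KM98}. In this section $X$ is a klt projective variety of dimension $n\geq 2$. A \emph{polarization} is a product $\alpha$ of $n-1$ ample $\mathbb Q$-divisors.

\subsection{Singularities}

Let $\pi\colon Y\to X$ be a resolution, $E\subset Y$ a prime divisor and $\omega$ a nonzero rational $n$-form. The \emph{discrepancy} of $E$ is
\begin{equation}\label{eq.disc}
 a(E,X)=\mult_E\divi_Y(\omega)-\mult_E\pi^*\divi_X(\omega).
\end{equation}
For $0<\epsilon\leq 1$, the variety $X$ is \emph{$\epsilon$-lc} if $1+a(E,X)\geq\epsilon$ for all such $Y$ and $E$. Non-exceptional divisors have discrepancy zero, so they satisfy this condition automatically.

\subsection{Chern classes and slopes}\label{sub.chern}

We refer to \cite[\S\,3]{GKPT19} for the orbifold Chern classes of a reflexive sheaf $\mathcal V$ on $X$, and write $\hat c_2(X)=\hat c_2(\mathcal T_X)$. Let $P,D_1,\dots,D_{n-2}$ be ample $\mathbb Q$-divisors, and put $\gamma=D_1\cdots D_{n-2}$ and $\alpha=P\cdot\gamma$. We use two standard facts.

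\begin{itemize}
\item[(a)] If $\mathcal V'\subset\mathcal V$ is saturated and $\mathcal V''=(\mathcal V/\mathcal V')^{**}$, then
\[
 \hat c_2(\mathcal V)\cdot\gamma\geq\bigl(\hat c_2(\mathcal V')+\hat c_2(\mathcal V'')+c_1(\mathcal V')\cdot c_1(\mathcal V'')\bigr)\cdot\gamma;
\]
see \cite[Lemma 2.3]{Kaw92} and \cite[Theorem 3.13]{GKPT19}. Equality holds if $\mathcal V'$ is locally a direct summand, because the sequence then stays exact on the orbifold charts.
\item[(b)] If $\mathcal V$ is $\alpha$-semistable of rank $r$, then the Bogomolov--Gieseker inequality $2r\,\hat c_2(\mathcal V)\cdot\gamma\geq(r-1)\,c_1(\mathcal V)^2\cdot\gamma$ holds \cite[Lemma 6.5]{KMM94}.
\end{itemize}

By the \emph{slopes} $\mu_1\geq\mu_2\geq\cdots$ of $\mathcal V$ we mean the $\alpha$-slopes of its Harder--Narasimhan factors, each repeated as many times as the rank of the factor. Their sum is $c_1(\mathcal V)\cdot\alpha$. The next computation goes back to \cite{Miy87}; compare \cite[Theorem 5.1]{Lan04} and \cite[\S\,3.1]{JLL}.

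\begin{prop}\label{prop.slopes}
With this notation,
\[
 \bigl(c_1(\mathcal V)^2-2\hat c_2(\mathcal V)\bigr)\cdot\gamma\leq\frac{\sum_j\mu_j^2}{P^2\cdot\gamma}.
\]
\end{prop}

\begin{proof}
Let $\mathcal G_i$ be the reflexive hulls of the Harder--Narasimhan factors and $r_i$ their ranks. Apply in turn (a), (b) and the Hodge index theorem on a general complete intersection surface:
\begin{align*}
 \bigl(c_1(\mathcal V)^2-2\hat c_2(\mathcal V)\bigr)\cdot\gamma
 &\leq\sum_i\bigl(c_1(\mathcal G_i)^2-2\hat c_2(\mathcal G_i)\bigr)\cdot\gamma\\
 &\leq\sum_i\frac{c_1(\mathcal G_i)^2\cdot\gamma}{r_i}
 \leq\sum_i\frac{(c_1(\mathcal G_i)\cdot\alpha)^2}{r_i\,(P^2\cdot\gamma)}
 =\frac{\sum_j\mu_j^2}{P^2\cdot\gamma}.\qedhere
\end{align*}
\end{proof}

\subsection{Generic nefness}

\begin{thm}[{\cite[Theorem 1.4]{Ou23}}]\label{thm.ou}
If $-K_X$ is nef, then $c_1(\mathcal Q)\cdot\alpha\geq0$ for every torsion-free quotient $\mathcal Q$ of $\mathcal T_X$ and every polarization $\alpha$.
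\end{thm}

Ou states this for $\mathbb Q$-factorial log canonical varieties and all movable curve classes. To obtain the form above, apply his statement to a small $\mathbb Q$-factorialization of $X$ \cite[Corollary 1.4.3]{BCHM} and to the pullback of $\alpha$. A small modification does not change the degrees of the torsion-free quotients of the tangent sheaf.

\subsection{The Atiyah extension}\label{sub.ext}

Fix a very ample divisor $H$ and an integer $r>0$ such that $rK_X$ is Cartier. Put $\mathcal L_1=\mathcal O_X(rK_X)$ and $\mathcal L_2=\mathcal O_X(H)$. Following \cite{Ati57}, let $\mathcal E$ be the $\mathcal O_X$-module of triples $(\xi,\delta_1,\delta_2)$, where $\xi$ is a local derivation of $\mathcal O_X$ and $\delta_i\colon\mathcal L_i\to\mathcal L_i$ is a $\mathbb C$-linear map with
\[
 \delta_i(fs)=f\delta_i(s)+\xi(f)s\qquad(f\in\mathcal O_X,\ s\in\mathcal L_i).
\]
Projection to $\xi$ gives an exact sequence
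\begin{equation}\label{eq.ext}
 0\to\mathcal O_X^{\oplus2}\to\mathcal E\to\mathcal T_X\to0,
\end{equation}
which splits wherever $\mathcal L_1$ and $\mathcal L_2$ are trivial. Hence $\mathcal E$ is reflexive, $c_1(\mathcal E)=c_1(X)$, and $\hat c_2(\mathcal E)\cdot\gamma=\hat c_2(X)\cdot\gamma$ by \S\,\ref{sub.chern}\,(a).

Omitting $\delta_2$ gives the canonical extension of \cite[\S\,4]{GKP22}, which is the one used in \cite{Liu26}. We include $H$ in order to have enough global sections to differentiate.

\section{Kawamata--Miyaoka type inequality}

From now on $X$ is as in Theorem \ref{thm.main}, and $H$, $r$, $\mathcal E$ are as in \S\,\ref{sub.ext}. We begin with the rank one bound, whose proof uses only the definitions of $\mathcal E$ and of $\epsilon$-lc singularities from the previous section.

\begin{thm}\label{thm.rankone}
For every rank one subsheaf $\mathcal F\subset\mathcal E$ and every polarization $\alpha$, we have $(1+\epsilon)\,c_1(\mathcal F)\cdot\alpha\leq-K_X\cdot\alpha$.
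\end{thm}

\begin{proof}
Passing to the reflexive hull, we write $\mathcal F=\mathcal O_X(F)$ for a Weil divisor $F$. Since $-K_X$ is nef, we may assume $F\cdot\alpha>0$. Let $U$ be the smooth locus of $X$. A section of a Weil divisor $M$ will mean a section of the line bundle $\mathcal O_U(M)$. If $M\cdot\alpha<0$, then $M$ has no nonzero global section. This applies to $-F$, so by \eqref{eq.ext} the induced map $\theta\colon\mathcal O_U(F)\to\mathcal T_U$ is nonzero.

\medskip
\noindent\emph{Step 1: differentiating sections.}
For a local function $f$, let $\partial f$ be the local section $u\mapsto\theta(u)(f)$ of $\mathcal O_U(-F)=\mathcal O_U(F)^*$. A \emph{connection} on $M$ is a $\mathbb C$-linear map of sheaves
\[
 \nabla\colon\mathcal O_U(M)\to\mathcal O_U(M-F)\quad\text{with}\quad\nabla(fs)=f\nabla s+s\,\partial f.
\]
Two connections on $M$ differ by a global section of $-F$, so there is at most one. Connections on $M$ and $M'$ induce connections on $M\pm M'$ by the product and quotient rules. Thus the divisors admitting a connection form a group $\Lambda$. By uniqueness, $\nabla=\partial$ on functions, and $\nabla(ss')=s\nabla s'+s'\nabla s$ for all rational sections $s,s'$ of divisors in $\Lambda$.

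We claim that $H,K_X,F\in\Lambda$. The last two components of $\mathcal O_X(F)\to\mathcal E$ are precisely connections on $rK_X$ and $H$. The formula $\nabla s=\nabla(s^r)/(rs^{r-1})$, for local generators $s$, then defines one on $K_X$. Finally, $K_X+F$ carries Bott's connection
\begin{equation}\label{eq.bott}
 \nabla(u\omega)=d(\iota_{\theta(u)}\omega)\qquad(u\in\mathcal O_U(F),\ \omega\in\Omega_U^n),
\end{equation}
where $\iota$ denotes contraction. Its Leibniz rule is the identity $df\wedge\iota_\xi\omega=\xi(f)\omega$. So $F=(K_X+F)-K_X\in\Lambda$. In particular, $\nabla$ can be iterated.

\medskip
\noindent\emph{Step 2: Taylor's formula.}
If $s$ is a global section of $M\in\Lambda$, then $\nabla^ks$ is a global section of $M-kF$. Therefore
\begin{equation}\label{eq.nilp}
 \nabla^ks=0\quad\text{for all } k>\frac{M\cdot\alpha}{F\cdot\alpha}.
\end{equation}
The field $\mathbb C(X)$ is generated by quotients of global sections of $H$, and $\partial\neq0$. So some global section $s_0$ of $H$ has $\nabla s_0\neq0$. Take the largest $l\geq1$ with $\nabla^ls_0\neq0$, and set $t=\nabla^{l-1}s_0/\nabla^ls_0$. This is a rational section of $F$ with $\nabla t=1$.

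Call a nonzero rational section $\sigma$ of $M\in\Lambda$ \emph{homogeneous of weight} $\wt(\sigma)=i\in\mathbb Z$ if $\sigma=ct^i$ for a rational section $c$ of $M-iF$ with $\nabla c=0$. Equivalently, $t\nabla\sigma=i\sigma$. Products and quotients of homogeneous sections are homogeneous, and weights add.

If a rational section $s$ satisfies $\nabla^{k+1}s=0$, then $c=\nabla^ks/k!$ satisfies $\nabla c=0$ and $\nabla^k(s-ct^k)=0$. Induction on $k$ and \eqref{eq.nilp} now give:
\begin{itemize}
\item[($*$)] \emph{every global section of $M\in\Lambda$ is a sum of homogeneous rational sections of $M$ of weight at most $(M\cdot\alpha)/(F\cdot\alpha)$.}
\end{itemize}

\medskip
\noindent\emph{Step 3: the divisor at infinity.}
By ($*$), $H$ has a homogeneous rational section $h$. The functions $s/h$, for $s\in H^0(X,H)$, generate $\mathbb C(X)$ and are sums of homogeneous functions. Since $\partial\neq0$, some homogeneous function has nonzero weight. So the weights of the homogeneous functions form a group $e\mathbb Z$ with $e\geq1$.

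Choose a function $x$ of weight $e$, and let $\mathbb K\subset\mathbb C(X)$ be the subfield killed by $\partial$. Each homogeneous function is of the form $cx^j$ with $c\in\mathbb K^*$ and $j\in\mathbb Z$, so $\mathbb C(X)=\mathbb K(x)$. Moreover $x$ is transcendental over $\mathbb K$, because its powers are eigenvectors of the $\mathbb K$-linear operator $t\partial$ with distinct eigenvalues. Hence $X$ is birational to $T\times\mathbb P^1$, where $T$ is a smooth variety with function field $\mathbb K$ and $x$ is the coordinate on $\mathbb P^1$.

Let $\pi\colon Y\to X$ be a resolution on which $T\times\{\infty\}$ appears as a prime divisor $E$. For a nonzero rational section $\sigma$ of a $\mathbb Q$-Cartier divisor on $X$, put
\[
 v(\sigma)=e\cdot\mult_E\pi^*\divi_X(\sigma),
\]
where $\divi_X(\sigma)$ is the divisor of zeros and poles of the section. Since $v(cx^j)=-ej$,
\begin{equation}\label{eq.functions}
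 \wt(f)+v(f)=0\quad\text{for every homogeneous function } f.
\end{equation}

Let $\eta$ be a nonzero rational $(n-1)$-form on $T$, and consider the rational section $\omega=\frac{dx}{x}\wedge\eta$ of $K_X$. The vector field $\theta(t)=t\partial$ kills $\mathbb K$ and sends $x$ to $ex$. So \eqref{eq.bott} gives $\nabla(t\omega)=d(e\eta)=0$, which says that $\omega$ is homogeneous of weight $-1$. On the other hand, $\omega$ has a simple pole along $E$. By \eqref{eq.disc} we conclude that
\begin{equation}\label{eq.omega}
 \wt(\omega)=-1,\qquad v(\omega)=-e\bigl(1+a(E,X)\bigr)\leq-\epsilon.
\end{equation}

\medskip
\noindent\emph{Step 4: comparison.}
Every divisor $M=pK_X+qH$ with $p,q\in\mathbb Z$ has a homogeneous rational section $\sigma$, for instance $\omega^ph^q$. By \eqref{eq.functions}, the number
\[
 \lambda(M)=\wt(\sigma)+v(\sigma)
\]
does not depend on the choice of $\sigma$. It is additive in $M$, and $\lambda(-K_X)\geq1+\epsilon$ by \eqref{eq.omega}.

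Suppose that $M$ is Cartier and basepoint-free. Then $M$ has a global section $s$ with $v(s)=0$. At least one of the homogeneous summands $\sigma$ of $s$ provided by ($*$) has $v(\sigma)\leq0$, and so
\[
 \lambda(M)\leq\wt(\sigma)\leq\frac{M\cdot\alpha}{F\cdot\alpha}.
\]
For each integer $m\geq1$, apply this to a basepoint-free multiple of the ample divisor $H-mK_X$. We get
\[
 \lambda(H)+m(1+\epsilon)\leq\lambda(H-mK_X)\leq\frac{(H-mK_X)\cdot\alpha}{F\cdot\alpha}.
\]
Dividing by $m$ and letting $m\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By continuity, we may assume that the $D_i$ are ample $\mathbb Q$-divisors. For a rational number $a>0$, put
\[
 \gamma=D_1\cdots D_{n-2},\qquad P=-K_X+aH,\qquad\alpha=P\cdot\gamma,\qquad d=-K_X\cdot\alpha.
\]
Then $P$ is ample and $0\leq d<P^2\cdot\gamma$. The slopes $\mu_1\geq\dots\geq\mu_{n+2}$ of $\mathcal E$ have sum $d$, and they are nonnegative by \eqref{eq.ext} and Theorem \ref{thm.ou}. Furthermore,
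\begin{equation}\label{eq.mu}
 \mu_1\leq\frac{d}{1+\epsilon}.
\end{equation}
Indeed, if $\mu_1=\mu_2$, then $\mu_1\leq d/2$. If $\mu_1>\mu_2$, then the maximal destabilizing subsheaf has rank one and Theorem \ref{thm.rankone} applies. Proposition \ref{prop.slopes} now gives
\begin{equation}\label{eq.final}
 \bigl(c_1(X)^2-2\hat c_2(X)\bigr)\cdot\gamma\leq\frac{\sum_j\mu_j^2}{P^2\cdot\gamma}\leq\frac{\mu_1d}{P^2\cdot\gamma}\leq\frac{d}{1+\epsilon}.
\end{equation}
As $a\to0$, the number $d$ tends to $c_1(X)^2\cdot\gamma$. Hence $\frac{\epsilon}{1+\epsilon}\,c_1(X)^2\cdot\gamma\leq2\hat c_2(X)\cdot\gamma$, as required.
\end{proof}

\section{An application}

The estimate $\sum_j\mu_j^2\leq\mu_1d$ in \eqref{eq.final} is wasteful when $\mu_1>d/2$. The following refinement is purely numerical, and could equally be combined with the slope bounds of \cite{Liu26}.

\begin{cor}\label{cor.sharp}
Under the hypotheses of Theorem \ref{thm.main},
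\[
 c_1(X)^2\cdot D_1\cdots D_{n-2}\leq\frac{(1+\epsilon)^2}{\epsilon}\,\hat c_2(X)\cdot D_1\cdots D_{n-2}.
\]
\end{cor}

\begin{proof}
Keep the notation of the last proof, and set $\kappa=(1+\epsilon^2)/(1+\epsilon)^2\geq1/2$. If $\mu_1\leq d/2$, then $\sum_j\mu_j^2\leq d^2/2\leq\kappa d^2$. If $\mu_1>d/2$, then \eqref{eq.mu} gives
\[
 \sum_j\mu_j^2\leq\mu_1^2+(d-\mu_1)^2\leq\kappa d^2,
\]
because $y^2+(d-y)^2$ increases for $y\geq d/2$. The first inequality of \eqref{eq.final} therefore yields $(c_1(X)^2-2\hat c_2(X))\cdot\gamma\leq\kappa d$. Let $a\to0$ and use $1-\kappa=2\epsilon/(1+\epsilon)^2$.
\end{proof}

\begin{ex}\label{ex.wps}
We test this constant on the varieties considered in \cite[\S\,3]{Liu26}. For an integer $q\geq1$, the $n$-dimensional weighted projective space $X=\mathbb P(1,\dots,1,nq)$ is $\epsilon$-lc with $\epsilon=1/q$. If $A$ is the class of $\mathcal O_X(1)$, then $c_1(X)=n(q+1)A$ and $\hat c_2(X)=\bigl(n^2q+\binom n2\bigr)A^2$. Thus
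\[
 \frac{c_1(X)^n}{\hat c_2(X)\cdot c_1(X)^{n-2}}=\frac{(q+1)^2}{q+\frac{n-1}{2n}},\qquad\text{while}\qquad\frac{(1+\epsilon)^2}{\epsilon}=\frac{(q+1)^2}{q}.
\]
The quotient of these two numbers tends to $1$ as $q\to\infty$.
\end{ex}

\begin{thebibliography}{GKPT19}

\bibitem[Ati57]{Ati57}
M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CP19]{CP19}
F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 1--49.

\bibitem[DG23]{DG}
B.~Deroin and A.~Guillot, \emph{Foliated affine and projective structures}, Compos. Math. \textbf{159} (2023); arXiv:2104.04878.

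\bibitem[Dru17]{Dru17}
S.~Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7765--7787.

\bibitem[Fre17]{Fre17}
G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, 2nd ed., Encyclopaedia Math. Sci., vol.~136, Springer, 2017.

\bibitem[GKP22]{GKP22}
D.~Greb, S.~Kebekus and T.~Peternell, \emph{Projective flatness over klt spaces and uniformisation of varieties with nef anti-canonical divisor}, J. Algebraic Geom. \textbf{31} (2022), 467--496.

\bibitem[GKPT19]{GKPT19}
D.~Greb, S.~Kebekus, T.~Peternell and B.~Taji, \emph{The Miyaoka--Yau inequality and uniformisation of canonical models}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 1487--1535.

\bibitem[IJL25]{IJL}
M.~Iwai, C.~Jiang and H.~Liu, \emph{Miyaoka type inequality for terminal threefolds with nef anti-canonical divisors}, Sci. China Math. \textbf{68} (2025).

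\bibitem[JLL25]{JLL}
C.~Jiang, H.~Liu and J.~Liu, \emph{Optimal upper bound for degrees of canonical Fano threefolds of Picard number one}, arXiv:2501.16632.

\bibitem[Kaw92]{Kaw92}
Y.~Kawamata, \emph{Abundance theorem for minimal threefolds}, Invent. Math. \textbf{108} (1992), 229--246.

\bibitem[KMM94]{KMM94}
S.~Keel, K.~Matsuki and J.~McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. \textbf{75} (1994), 99--119.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem[Lan04]{Lan04}
A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. (2) \textbf{159} (2004), 251--276.

\bibitem[Liu25]{Liu25}
H.~Liu, \emph{A Kawamata--Miyaoka type inequality for Fano varieties of arbitrary Picard number}, arXiv:2511.13425.

\bibitem[Liu26]{Liu26}
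H.~Liu, \emph{Kawamata--Miyaoka type inequality for varieties with nef anticanonical divisor}, arXiv:2608.26597 (we refer to the text marked version 0.02).

\bibitem[LL25]{LL}
H.~Liu and J.~Liu, \emph{Kawamata--Miyaoka type inequality for $\mathbb Q$-Fano varieties with canonical singularities}, J. Reine Angew. Math. (2025); arXiv:2308.10440.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, North-Holland, 1987, 449--476.

\bibitem[Ou23]{Ou23}
W.~Ou, \emph{On generic nefness of tangent sheaves}, Math. Z. \textbf{304} (2023); arXiv:1703.03175.

\bibitem[Wah83]{Wah83}
J.~M. Wahl, \emph{A cohomological characterization of $\mathbb P^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}

\end{document}
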